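\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}_M}
\newcommand{\Pec}{\mathcal{P}_{e,\mathrm{c}}}
\newcommand{\Peg}{\mathcal{P}_{e,\mathrm{g}}}
\newcommand{\mle}{\psi_{\mathrm{MLE}}}

\title{\textbf{A Short Proof of the Information Limits of Joint Community
Detection and Finite Group Synchronization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In joint community detection and group synchronization, each of $n$ nodes has a
hidden community and a hidden element of a finite group of order $M$. There are
two communities of equal size. Edges appear with probability $a\log n/n$ inside a
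community, where they reveal the ratio of two group elements, and with
probability $b\log n/n$ across communities, where they carry uniform noise. Fan
and Zhao showed that the thresholds for exact recovery are given by
\[
(i):\ D:=\frac{a+b}{2}-\sqrt{\frac{ab}{M}}>1
\qquad\text{and}\qquad (ii):\ a>2,
\]
where $(i)$ governs the communities and $(i)$ together with $(ii)$ governs the
group elements. We give a short, self-contained proof. After conditioning on the
edges among correctly classified nodes, a Bhattacharyya union bound proves
achievability. The same Bhattacharyya coefficient counts the nodes that fit both
communities equally well, which proves the converse. The conclusions are slightly
stronger than the original ones: the maximum likelihood estimator errs on the
communities with probability $O(n^{-2(D-1)})$, and below the thresholds every
estimator fails with probability tending to one.
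\end{abstract}

\section{Introduction}
\label{sec:intro}

Community detection looks for a hidden partition of a network. Group
synchronization looks for hidden group elements, given some of their ratios. The
two tasks arise together when data fall into classes and only members of the same
class can be aligned, as with projection images in cryo-electron microscopy or
mixed collections of shapes~\cite{bajaj,fkz1}.

We consider the finite-group version of the model of Fan, Khoo and
Zhao~\cite{fkz1}, which adds group labels to the stochastic block model (SBM).
The $n$ nodes form two communities of size $n/2$. Node $i$ has a community
$\kappa_i^*\in\{1,2\}$ and an element $g_i^*$ of a group $\G$ of order $M$, not
necessarily abelian. Independently for each pair, two nodes of the same community
are joined with probability $p$ by an edge labeled $g_i^*(g_j^*)^{-1}$, and two
nodes of different communities are joined with probability $q$ by an edge with a
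uniformly random label.

Fan and Zhao~\cite{fz} determined when exact recovery is possible in this model.
As they point out, the usual union bound for the SBM runs into an obstacle: each
candidate partition comes with $M^n$ choices of group elements. They overcome it
with an analysis of cycle consistency and a lengthy combinatorial estimate for the
giant component of a random graph. Their converse uses separate asymptotic
evaluations of binomial sums in two regimes. This suggests two questions:
\begin{enumerate}
\item \textit{Can the usual union bound be repaired at little cost?}
\item \textit{Can a single quantity account for both sides of the threshold?}
\end{enumerate}

\subsection{Our contribution}

The answer to both questions is yes. Let $p=a\log n/n$ and $q=b\log n/n$, and put
\begin{equation}
D:=\frac{a+b}{2}-\sqrt{\frac{ab}{M}}.
\label{eq:D}
\end{equation}
We prove all four theorems of~\cite{fz}, which together say the following.
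\begin{itemize}
\item[(i)] The communities can be recovered exactly if $D>1$, and cannot be if
$D<1$.
\item[(ii)] For $M\ge2$, the group elements can be recovered exactly if $D>1$ and
$a>2$, and cannot be if $D<1$ or $a<2$.
\end{itemize}
The thresholds are due to Fan and Zhao; our contribution is the proof. It has
three features.
\begin{enumerate}
\item A partition that misplaces $k$ nodes costs $M^k$ terms in the union bound,
in place of $M^n$. No cycles are counted, and the fact needed about giant
components follows from a union bound over cuts.
\item The converse needs no Stirling approximation and no distinction between
$Ma>b$ and $Ma<b$. It applies directly to every estimator.
\item No outside theorem is used beyond the inequalities of Markov and Chebyshev.
\end{enumerate}

\subsection{Organization}

Section~\ref{sec:prelim} defines the estimator and the error criteria.
Section~\ref{sec:main} states the theorems, and Section~\ref{sec:disc} compares
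our argument with the original one. Section~\ref{sec:tools} collects the tools,
and Sections~\ref{sec:p1}--\ref{sec:p4} prove the four theorems in order.

\subsection{Related works}

For the SBM with two equal communities, which is the case $M=1$, the threshold was
found by Abbe, Bandeira and Hall~\cite{abh} and by Mossel, Neeman and
Sly~\cite{mns}. Bounding the error of maximum likelihood through the Bhattacharyya
coefficient, or equivalently the R\'enyi divergence of order $1/2$, is a standard
method; see Zhang and Zhou~\cite{zz} and Jog and Loh~\cite{jl}, and Chen, Suh and
Goldsmith~\cite{csg} for related bounds on pairwise measurements. Our converse
borrows two devices: a small test set of nodes, from~\cite{abh}, and ambiguous
nodes, from Abbe and Sandon~\cite{as}.

The present model can be viewed as a labeled SBM with $2M$ classes. The general
theorems of Yun and Proutiere~\cite{yp} do not apply to it as stated, since they
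assume bounded ratios between label probabilities, and here some of these
probabilities vanish. Moreover, when $M\ge2$ and $a<2$ the $2M$ classes cannot be
recovered, although the two communities may be.

For the joint problem, semidefinite, spectral and power methods are studied
in~\cite{fkz1,fkz2,ccs}. The closest work is~\cite{fz}, which contains the only
earlier proof of (i) and (ii) that we know. The idea that a giant component of
correctly classified nodes pins down the group elements comes from that paper, and
we keep it.

\subsection{Notations}

Throughout, $a,b\ge0$ and $M\ge1$ are fixed, and $n$ is even and large enough that
$p,q<1$. Implied constants depend only on $a,b,M$. The identity of $\G$ is $I$. A
\emph{hypothesis} is a pair $\bm x=(\bm\kappa,\bm g)$, where $\bm g\in\G^n$ and
$\bm\kappa\in\{1,2\}^n$ takes each value $n/2$ times. We call $(\kappa_i,g_i)$ the
\emph{state} of node $i$. The truth is $\bm x^*=(\bm\kappa^*,\bm g^*)$, and its
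communities are $S_1^*,S_2^*$. The observation is $\bm y=(y_{ij})$, where $y_{ij}$
is the label of the edge $ij$, or $\varnothing$ if there is no edge. For an edge,
$y_{ji}=y_{ij}^{-1}$. We write $\PP_{\bm x}$ for the law of $\bm y$ under $\bm x$.

\section{Preliminary}
\label{sec:prelim}

\subsection{Maximum likelihood estimation}

For $\sigma\in\G$, define probability distributions on $\G\cup\{\varnothing\}$ by
\[
P_\sigma(\varnothing)=1-p,\quad P_\sigma(\sigma)=p;
\qquad
Q(\varnothing)=1-q,\quad Q(z)=q/M\quad(z\in\G).
\]
Under $\bm x$ the variables $y_{ij}$, $i<j$, are independent. The law of $y_{ij}$
is $P_{g_ig_j^{-1}}$ if $\kappa_i=\kappa_j$ and $Q$ otherwise. Since both
communities have size $n/2$,
\begin{equation}
\PP_{\bm x}(\bm y)=c_n\prod_{\text{edges }ij}w_{ij},
\qquad
w_{ij}=
\begin{cases}
\dfrac{p}{1-p}\,\mathbf 1(y_{ij}=g_ig_j^{-1}),&\kappa_i=\kappa_j,\\[8pt]
\dfrac{q}{M(1-q)},&\kappa_i\ne\kappa_j,
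\end{cases}
\label{eq:lik}
\end{equation}
where $c_n>0$ does not depend on $\bm x$. The maximum likelihood estimator (MLE)
$\mle$ returns a hypothesis maximizing $\PP_{\bm x}(\bm y)$, with ties broken
arbitrarily. By~\eqref{eq:lik}, this includes the program used in~\cite{fz}, which
maximizes or minimizes the number of in-community edges subject to the consistency
of their labels.

\subsection{Evaluation measurement}

We use the criteria of~\cite{fz}. An estimate $(\bm\kappa,\bm g)$ \emph{recovers
the communities} if $\bm\kappa=\bm\kappa^*$, possibly after exchanging the names
$1$ and $2$. It \emph{recovers the group elements} if there are
$\bar g_1,\bar g_2\in\G$ with
\begin{equation}
g_i^*=g_i\bar g_\ell\qquad\text{for all }i\in S_\ell^*,\ \ell=1,2.
\label{eq:offset}
\end{equation}
For an estimator $\psi$, possibly randomized, $\Pec(\psi)$ and $\Peg(\psi)$ are the
probabilities of failing at these two tasks, maximized over $\bm x^*$.

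\section{Main results}
\label{sec:main}

\subsection{Exact recovery of communities}

\begin{theorem}[Upper bound]
\label{thm:1}
If $D>1$, then $\Pec(\mle)=O(n^{-2(D-1)})$. In particular, if $D\ge1+c$ with
$c>0$, then $\Pec(\mle)\le n^{-c}$ for all large $n$.
\end{theorem}

\begin{theorem}[Lower bound]
\label{thm:2}
If $D<1$, then $\Pec(\psi)=1-o(1)$ for every estimator $\psi$, including the MLE.
\end{theorem}

These imply Theorems 3.1 and 3.2 of~\cite{fz}, where the bounds are $n^{-c}$ and
$3/5$.

\paragraph{Proof strategy}
Fix a partition that misplaces $k$ nodes, and reveal the edges among the other
nodes. These edges determine the group elements, up to one offset per community,
outside a set $R$ of $O(n/\log n)$ nodes. We sum over the group elements of the
$k$ misplaced nodes and \emph{drop the consistency constraints at $R$}. Dropping
them costs only a constant factor per misplaced node. For the converse, we find
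many nodes whose edges are explained equally well by a state in either community.
Given the data, such nodes can exchange communities freely.

\subsection{Exact recovery of group elements}

\begin{theorem}[Upper bound]
\label{thm:3}
If $D>1$ and $a>2$, then $\Peg(\mle)=O(n^{-2(D-1)}+n^{-(a/2-1)})$. In particular,
if $\min(D,a/2)\ge1+c$ with $c>0$, then $\Peg(\mle)=O(n^{-c})$.
\end{theorem}

\begin{theorem}[Lower bound]
\label{thm:4}
Let $M\ge2$. If $D<1$ or $a<2$, then $\Peg(\psi)=1-o(1)$ for every estimator
$\psi$, including the MLE.
\end{theorem}

These imply Theorems 3.3 and 3.4 of~\cite{fz}, where the bounds are $n^{-c+o(1)}$
and $0.45$. The assumption $M\ge2$ is implicit there, and it is necessary
because~\eqref{eq:offset} always holds in the trivial group.

\section{Discussions}
\label{sec:disc}

\subsection{Comparison with the original proof}

In~\cite{fz}, the probability that a wrong partition admits consistent group
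elements is bounded through its cycles. This requires a hypergeometric analysis of
how many edges land in the giant component. Here both steps are replaced by the
product bound~\eqref{eq:product}.

The giant component estimate of~\cite[Appendix A]{fz} leaves out $O(n/\log\log n)$
nodes and fails with probability $n^{-\Theta(\log n)}$. Its proof enumerates
component sizes and analyzes a convex program. Lemma~\ref{lem:giant} leaves out
$O(n/\log n)$ nodes and fails with probability $e^{-n}$, which is small enough to
be summed over all partitions.

In the converse, we look for an exact tie between two states. The probability of a
tie is a sum of squares, and the numbers being squared add up to a power of the
Bhattacharyya coefficient; see~\eqref{eq:theta}. This observation replaces the
binomial asymptotics of~\cite[Appendix B]{fz}.

\subsection{Future works}

Like the theorems of~\cite{fz}, ours do not decide the boundary cases $D=1$ and
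$a=2$, and they keep $M$ fixed. They also say nothing about efficient algorithms.

\section{Proof Preliminaries}
\label{sec:tools}

\subsection{Two facts about the likelihood}

Put $\alpha=\sqrt{pq/M}$ and $\beta=\sqrt{(1-p)(1-q)}$. For every $\sigma$, the
Bhattacharyya coefficient of $P_\sigma$ and $Q$ is
\[
\rho:=\sum_z\sqrt{P_\sigma(z)Q(z)}=\alpha+\beta.
\]
We have $\beta\le1-(p+q)/2$ and $\beta=1-(p+q)/2+O(\log^2n/n^2)$. Therefore
\begin{equation}
\rho\le1-\frac{D\log n}{n}\le1,
\qquad
\rho^{\,n}=(1+o(1))\,n^{-D}.
\label{eq:rho}
\end{equation}

Next, suppose that $\bm y$ has positive probability under both $\bm x$ and
$\bm x^*$. If an edge $ij$ lies inside a community of both hypotheses, then
$g_ig_j^{-1}=y_{ij}=g_i^*(g_j^*)^{-1}$, that is,
\begin{equation}
g_i^{-1}g_i^*=g_j^{-1}g_j^*.
\label{eq:rigid}
\end{equation}
So $g_i^{-1}g_i^*$ is constant along any path of such edges.

\subsection{Three elementary lemmas}

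The first lemma is the familiar cut argument for the Erd\H{o}s--R\'enyi graph
$G(N,p)$; see~\cite{fk} for background.

\begin{lemma}[Giant component]
\label{lem:giant}
Let $0<t\le N/3$. The probability that every component of $G(N,p)$ has at most
$N-t$ nodes is at most $2^Ne^{-ptN/2}$.
\end{lemma}

\begin{proof}
On this event some union $W$ of components has $t\le|W|\le N-t$. Indeed, take a
component with at least $t$ nodes if there is one. Otherwise add components until
the size first reaches $t$, at which point it is below $2t\le N-t$. None of the
$|W|(N-|W|)\ge tN/2$ pairs leaving $W$ is an edge. Take a union bound over $W$.
\end{proof}

\begin{lemma}[Summation]
\label{lem:sum}
For fixed $s>1$, $K\ge1$ and $j\in\{1,2\}$, as $N\to\infty$,
\[
\sum_{j\le k\le N/2}\binom Nk K^kN^{-sk(1-k/N)}=O\big(N^{-j(s-1)}\big).
\]
\end{lemma}

\begin{proof}
Write $\varphi(k)=k(1-k/N)$. By convexity, $N^{k/N}\le1+(N-1)k/N\le2k$, so
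\[
\binom NkN^{-\varphi(k)}\le\Big(\frac{eN^{k/N}}{k}\Big)^k\le(2e)^k.
\]
For $N\ge8$ and $j\le k\le N/2$, we have
$\varphi(k)-\varphi(j)=(k-j)(1-\frac{k+j}{N})\ge(k-j)/4$. Hence the sum is at most
\[
(2eK)^jN^{-(s-1)\varphi(j)}\sum_{m\ge0}\big(2eKN^{-(s-1)/4}\big)^m
=O\big(N^{-j(s-1)}\big).\qedhere
\]
\end{proof}

From now on, let $h=\lfloor n/\log^2n\rfloor$.

\begin{lemma}[Test set]
\label{lem:test}
Fix $\bm x^*$ and sets of nodes $J\subset H$ with $|J|=h$ and $|H|=4h$. For
$i\in J$, let $F_i$ be an event that is determined by $(y_{ij})_{j\notin H}$ and
has probability at least $\theta$, where $h\theta\to\infty$. Then the number of
$i\in J$ such that $F_i$ holds and $i$ has no neighbor in $H$ tends to infinity in
probability, uniformly in $\bm x^*$, $H$ and $J$.
\end{lemma}

\begin{proof}
A node has a neighbor in $H$ with probability at most $4h\max(p,q)=o(1)$. By
Markov's inequality, with probability $1-o(1)$ at least $h/2$ nodes of $J$ have
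none. The events $F_i$ are independent of each other and of the pairs inside $H$.
Conditionally, the count therefore dominates a
$\mathrm{Binom}(\lceil h/2\rceil,\theta)$ variable. Its mean tends to infinity, and
Chebyshev's inequality finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}
\label{sec:p1}

Fix $\bm x^*$ and write $\PP=\PP_{\bm x^*}$. Almost surely $\PP(\bm y)>0$.

\subsection{Step 1: Fixing a wrong partition}

Let $\bm\kappa$ be a wrong partition, and put $T=\{i:\kappa_i\ne\kappa_i^*\}$ and
$k=|T|$. Exchanging the names of the communities if necessary, we may assume
$k\le n/2$. The set $T$ determines $\bm\kappa$ and has $k/2$ nodes in each true
community, so $k\ge2$. The correctly classified nodes form the sets
$U_\ell=S_\ell^*\setminus T$, each of size $(n-k)/2\ge n/4$. Put $U=U_1\cup U_2$.
If the MLE fails, then for some such $T$ the following event occurs:
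\[
E_T:\qquad \PP_{(\bm\kappa,\bm g)}(\bm y)\ge\PP(\bm y)\quad\text{for some }\bm g.
\]

\subsection{Step 2: Reduction to $M^k$ hypotheses}

Condition on the observations $\bm y_U$ on pairs inside $U$. Let $C_\ell$ be a
largest component of the graph induced on $U_\ell$, and let
$R=U\setminus(C_1\cup C_2)$. These sets are now fixed, and the observations on
$T\times U$ still have their original product law.

Suppose that $\bm g$ witnesses $E_T$. By~\eqref{eq:rigid}, $g_i^{-1}g_i^*$ is
constant on each $C_\ell$. Multiply $\bm g$ on the right by this constant
throughout community $\ell$ of $\bm\kappa$. This does not change the likelihood, so
we may assume that
\[
g_j=g_j^*\qquad\text{for all }j\in U\setminus R.
\]

Now consider the ratio $\PP_{(\bm\kappa,\bm g)}(\bm y)/\PP(\bm y)$, a product over
pairs. A pair inside $T$ or inside $U$ is in-community for both hypotheses or for
neither, so its factor is $0$ or $1$. It remains to bound the factors from
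$T\times U$. Let $\overline P=\max_\sigma P_\sigma$, so that
$\overline P(\varnothing)=1-p$ and $\overline P(z)=p$ for all $z\in\G$. For
$\bm\gamma\in\G^T$, $i\in T$ and $j\in U$, define
\[
f^{\bm\gamma}_{ij}=
\begin{cases}
Q,&\kappa_i\ne\kappa_j,\\
P_{\gamma_i(g_j^*)^{-1}},&\kappa_i=\kappa_j,\ j\notin R,\\
\overline P,&\kappa_i=\kappa_j,\ j\in R,
\end{cases}
\qquad\quad
\Lambda_{\bm\gamma}=\prod_{i\in T,\,j\in U}
\frac{f^{\bm\gamma}_{ij}(y_{ij})}{f^*_{ij}(y_{ij})},
\]
where $f^*_{ij}$ is the true law of $y_{ij}$. If $\bm\gamma$ is the restriction of
$\bm g$ to $T$, then $f^{\bm\gamma}_{ij}$ is pointwise at least the law of $y_{ij}$
under $(\bm\kappa,\bm g)$. So the likelihood ratio is at most
$\Lambda_{\bm\gamma}$. Thus $E_T$ implies that $\Lambda_{\bm\gamma}\ge1$ for one of
the $M^k$ choices of $\bm\gamma$.

\subsection{Step 3: The Bhattacharyya bound}

By Markov's inequality and independence,
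\[
\PP(\Lambda_{\bm\gamma}\ge1\mid\bm y_U)
\le\EE\big[\Lambda_{\bm\gamma}^{1/2}\mid\bm y_U\big]
=\prod_{i\in T,\,j\in U}\ \sum_z\sqrt{f^{\bm\gamma}_{ij}(z)f^*_{ij}(z)}.
\]
Each of these $k(n-k)$ pairs is in-community for exactly one of $\bm\kappa$ and
$\bm\kappa^*$. Hence the inner sum equals $\rho$ in the first two cases of the
definition of $f^{\bm\gamma}_{ij}$. In the third case, which covers at most $k|R|$
pairs, it equals $\beta+M\alpha\le\rho+\sqrt{Mpq}$. Using~\eqref{eq:rho} and
$1+u\le e^u$, we get
\begin{equation}
\PP(E_T\mid\bm y_U)\le M^k\exp\big(k|R|\sqrt{Mpq}\,\big)\,n^{-Dk(1-k/n)}.
\label{eq:product}
\end{equation}

\subsection{Step 4: Summing over partitions}

Suppose $a>0$. Apply Lemma~\ref{lem:giant} to each $U_\ell$, with
$N=|U_\ell|\ge n/4$ and $t=10/p=o(n)$. Its bound is
$2^Ne^{-5N}\le e^{-4N}\le e^{-n}$. So $|R|\le20/p$ except with probability
$2e^{-n}$, and~\eqref{eq:product} gives
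\[
\PP(E_T)\le2e^{-n}+K^kn^{-Dk(1-k/n)},
\qquad K:=M\exp\big(20\sqrt{Mb/a}\,\big).
\]
If $a=0$, the same bound with $K=M$ is immediate from~\eqref{eq:product}. Summing
over $T$ and applying Lemma~\ref{lem:sum} with $s=D$ and $j=2$,
\[
\Pec(\mle)\le2(2/e)^n+\sum_{2\le k\le n/2}\binom nkK^kn^{-Dk(1-k/n)}
=O\big(n^{-2(D-1)}\big).
\]
This proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:2}}
\label{sec:p2}

The worst-case error is at least the average error under any prior on $\bm x^*$.
We use the following prior, which will also serve for Theorem~\ref{thm:4}.

Split the nodes into fixed sets $B_1,B_2$ of size $N=n/2-2h$ and $H_1,H_2$ of size
$2h$, and put $H=H_1\cup H_2$. Fix $\tau_1,\tau_2\in\G$, distinct if $M\ge2$. Every
node of $B_\ell$ has state $(\ell,I)$. Independently for $r=1,2$, a uniformly
random half of $H_r$ has state $(1,I)$, and the other half has state $(2,\tau_r)$.

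\begin{lemma}
\label{lem:guess}
Let $D<1$ and $r\in\{1,2\}$. Under this prior, any guess of
$(\kappa_i^*)_{i\in H_r}$ based on $\bm y$ is correct with probability $o(1)$.
\end{lemma}

\begin{proof}
For $i\in H_r$, let $F_i$ be the event that $i$ has equally many neighbors in $B_1$
and $B_2$, that $y_{ij}=I$ for all its neighbors $j\in B_1$, and that
$y_{ij}=\tau_r$ for all its neighbors $j\in B_2$. Call $i$ \emph{ambiguous} if
$F_i$ holds and $i$ has no neighbor in $H$. The set $A$ of ambiguous nodes of $H_r$
is a function of $\bm y$ alone.

\emph{There are many ambiguous nodes.} In either state of $i$, the labels toward
its own community are automatically as required, and each label toward the other
community is as required with probability $1/M$. So $F_i$ has probability
\begin{equation}
\theta=\sum_{d=0}^N\binom Ndp^d(1-p)^{N-d}\binom Nd\Big(\frac qM\Big)^d(1-q)^{N-d}
=\sum_{d=0}^Nu_d^2,
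\qquad u_d:=\binom Nd\alpha^d\beta^{N-d}.
\label{eq:theta}
\end{equation}
The numbers $u_d/\rho^N$ form the distribution $\mathrm{Binom}(N,\alpha/\rho)$,
whose mean $\mu$ is $O(\log n)$. By Markov's inequality, at least half of its mass
lies on the integers in $[0,2\mu]$. Hence some $u_d$ is at least
$\rho^N/(4\mu+2)$. By~\eqref{eq:rho},
\[
\theta\ge\frac{\rho^{\,n}}{(4\mu+2)^2}=\Omega\Big(\frac{n^{-D}}{\log^2n}\Big),
\]
so $h\theta\to\infty$. Given $\bm x^*$, apply Lemma~\ref{lem:test} with
$J=H_r\cap S_\ell^*$. It shows that $m_\ell:=|A\cap S_\ell^*|$ tends to infinity in
probability, for $\ell=1,2$.

\emph{They cannot be told apart.} Consider an ambiguous node with $d$ neighbors in
each of $B_1$ and $B_2$. In either of its two states, its edges contribute the same
factor
\[
\Big(\frac p{1-p}\Big)^d\Big(\frac q{M(1-q)}\Big)^d
\]
to~\eqref{eq:lik}, and no edge joins two ambiguous nodes. Condition on $\bm y$ and
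on the states of all nodes outside $A$. This determines $m_1$ and $m_2$, and the
$\binom{m_1+m_2}{m_1}$ possible assignments on $A$ have equal prior probability and
equal likelihood. They are therefore equally likely, and the guess is correct with
probability at most $\EE\big[\binom{m_1+m_2}{m_1}^{-1}\big]=o(1)$.
\end{proof}

Given any estimator, name its communities so that a fixed node of $B_1$ is in
community $1$. If it recovers the communities, it then guesses $\bm\kappa^*$
correctly on $H_1$. By Lemma~\ref{lem:guess} this has probability $o(1)$, which
proves Theorem~\ref{thm:2}.\qed

\section{Proof of Theorem~\ref{thm:3}}
\label{sec:p3}

Suppose the MLE recovers the communities and the graphs induced on $S_1^*$ and
$S_2^*$ are both connected. The MLE has positive likelihood, so
by~\eqref{eq:rigid} the element $g_i^{-1}g_i^*$ is constant on each community. This
is exactly~\eqref{eq:offset}.

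Each of the two graphs is a copy of $G(N,p)$ with $N=n/2$ and
$p\ge(a/2)\log N/N$. If it is disconnected, some set of $k$ nodes with
$1\le k\le N/2$ has no edge to the rest. By Lemma~\ref{lem:sum} with $s=a/2$ and
$K=j=1$, this has probability at most
\[
\sum_{1\le k\le N/2}\binom Nk(1-p)^{k(N-k)}
\le\sum_{1\le k\le N/2}\binom NkN^{-(a/2)k(1-k/N)}
=O\big(n^{-(a/2-1)}\big).
\]
Adding the bound of Theorem~\ref{thm:1} completes the proof.\qed

\section{Proof of Theorem~\ref{thm:4}}
\label{sec:p4}

Let $\bm g$ denote the group elements returned by an arbitrary estimator.

\subsection{Case 1: $D<1$}

Use the prior of Section~\ref{sec:p2}, and fix nodes $v_1\in B_1$ and $v_2\in B_2$.
If~\eqref{eq:offset} holds, then $\bar g_\ell=g_{v_\ell}^{-1}$. Hence, for
$i\in H_r$,
\[
g_i=
\begin{cases}
g_{v_1},&\kappa_i^*=1,\\
\tau_rg_{v_2},&\kappa_i^*=2.
\end{cases}
\]
Since $\tau_1\ne\tau_2$, these two values differ for at least one $r$. For that
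$r$, the rule ``guess community $1$ if and only if $g_i=g_{v_1}$'' is correct on
all of $H_r$. By Lemma~\ref{lem:guess}, applied to $r=1$ and to $r=2$, this has
probability $o(1)$.

\subsection{Case 2: $a<2$}

Fix $\bm\kappa^*$, a set $H\subset S_1^*$ of size $4h$, and a node
$v\in S_1^*\setminus H$. As the prior, take $g_i^*$ independent and uniform for
$i\in H$, and $g_i^*=I$ elsewhere. Let $A$ be the set of nodes of $H$ with no
neighbor in $S_1^*$; it is a function of $\bm y$. A node of $H$ has no neighbor in
$S_1^*\setminus H$ with probability at least
$\theta=(1-p)^{n/2}=(1+o(1))n^{-a/2}$. Since $h\theta\to\infty$,
Lemma~\ref{lem:test} shows that $|A|\to\infty$ in probability.

The likelihood~\eqref{eq:lik} does not involve $g_i^*$ for $i\in A$. Given $\bm y$,
these elements are therefore still independent and uniform. But~\eqref{eq:offset}
requires $g_i^*=g_ig_v^{-1}$ for every $i\in A$, which has probability at most
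$\EE[M^{-|A|}]=o(1)$. This completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{abh}
E.~Abbe, A.~S. Bandeira, and G.~Hall.
Exact recovery in the stochastic block model.
\emph{IEEE Transactions on Information Theory}, 62(1):471--487, 2016.

\bibitem{as}
E.~Abbe and C.~Sandon.
Community detection in general stochastic block models: fundamental limits and
efficient recovery algorithms. arXiv:1503.00609, 2015.

\bibitem{bajaj}
C.~Bajaj, T.~Gao, Z.~He, Q.~Huang, and Z.~Liang.
SMAC: simultaneous mapping and clustering using spectral decompositions.
In \emph{International Conference on Machine Learning}, 2018.

\bibitem{ccs}
S.~Chen, X.~Cheng, and A.~M.-C. So.
Non-convex joint community detection and group synchronization via generalized
power method. In \emph{AISTATS}, PMLR 238:2899--2907, 2024.

\bibitem{csg}
Y.~Chen, C.~Suh, and A.~J. Goldsmith.
Information recovery from pairwise measurements. arXiv:1504.01369, 2015.

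\bibitem{fkz1}
Y.~Fan, Y.~Khoo, and Z.~Zhao.
Joint community detection and rotational synchronization via semidefinite
programming. \emph{SIAM Journal on Mathematics of Data Science}, 4(3), 2022.

\bibitem{fkz2}
Y.~Fan, Y.~Khoo, and Z.~Zhao.
A spectral method for joint community detection and orthogonal group
synchronization. \emph{SIAM Journal on Matrix Analysis and Applications},
44(2):781--821, 2023.

\bibitem{fz}
Y.~Fan and Z.~Zhao.
Information limits of joint community detection and finite group synchronization.
arXiv:2412.16387, 2024.

\bibitem{fk}
A.~Frieze and M.~Karo\'nski.
\emph{Introduction to Random Graphs}. Cambridge University Press, 2016.

\bibitem{jl}
V.~Jog and P.-L. Loh.
Information-theoretic bounds for exact recovery in weighted stochastic block models
using the Renyi divergence. arXiv:1509.06418, 2015.

\bibitem{mns}
E.~Mossel, J.~Neeman, and A.~Sly.
Consistency thresholds for the planted bisection model.
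In \emph{ACM Symposium on Theory of Computing}, 2015.

\bibitem{yp}
S.-Y. Yun and A.~Proutiere.
Optimal cluster recovery in the labeled stochastic block model.
In \emph{Advances in Neural Information Processing Systems}, 2016.
arXiv:1510.05956.

\bibitem{zz}
A.~Y. Zhang and H.~H. Zhou.
Minimax rates of community detection in stochastic block models.
\emph{The Annals of Statistics}, 44(5):2252--2280, 2016.

\end{thebibliography}

\end{document}
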